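\documentclass[aps,prl,amsmath,amssymb,twocolumn,nofootinbib]{revtex4}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}

\begin{document}

\title{Exact resonance conditions for modulation instability\\
in a periodically driven non-instantaneous medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A periodic bias voltage produces a resonance in the visibility of modulation
instability (MI) in photorefractive crystals. The existing theory of this effect
relies on a time-dependent growth rate and a fitted frequency. We solve the linear
stage of the same model exactly, for any waveform and depth of a positive bias. The
drive leaves all growth rates unchanged and only redistributes the seed among the
modes. For a stationary amplitude seed of wavenumber $k$ and a weak drive, we prove
that resonance is possible if and only if $k^2>3g_0$, where $g_0$ is the peak MI
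gain. For every crystal length the highest peak lies below $\omega\tau=1$, where
$\tau$ is the relaxation time. In a long crystal it tends to
$\omega\tau=[(k^2-3g_0)/(k^2-g_0)]^{1/2}$, and at finite depth the same exponential
enhancement recurs at every integer fraction of this frequency. In the full nonlinear
equation, we prove that a stationary input of any strength settles into a unique
response with the period of the drive.
\end{abstract}

\maketitle

Modulation instability (MI) turns a small ripple on a uniform wave into a pattern, in
light beams as well as on deep water~\cite{BT,BF}. Biased photorefractive crystals are
convenient for its study, because a voltage sets the strength of their
nonlinearity~\cite{Carvalho}. Their response is also slow. This permits MI of
incoherent light~\cite{Soljacic}, and it makes the gain of coherent light depend on
the temporal frequency of the ripple~\cite{Shih}.

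Periodic driving offers a way to control the instability. A medium that varies along
the propagation direction opens new gain bands~\cite{Centurion,Armaroli}. An
alternating voltage can resonate with space-charge waves~\cite{Kalinin}, and its
high-frequency limit has recently been described by an averaged model~\cite{Zhuang}.
Closest to our subject, Hong {\it et al.}~\cite{Hong} observed that the visibility of
an MI pattern responds most strongly to a modulated bias at a finite frequency
$\omega$. They proposed a growth rate that oscillates in time, placed the resonance at
the frequency $\Omega$ of the perturbation, and fitted $\Omega\tau$ to the data. That
account does not determine which patterns resonate or at what frequency, and we know
of no later theory that does.

In this Letter, we answer both questions within the model of Ref.~\cite{Hong}, without
adjustable parameters. We give (I) the exact linear solution, (II) the resonance
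condition at finite depth, (III) a sharp threshold and a sharp frequency bound for
crystals of finite length, and (IV) a uniqueness theorem for the nonlinear response.
All the results are analytical.

With time measured in units of the relaxation time $\tau$, the model is
\begin{equation}
iA_z+\tfrac12A_{xx}=qA,\qquad q=K\big[\gamma F(|A|^2)\big],
\label{model}
\end{equation}
for $0\le z\le L$, where $F(I)=1/(1+I)$ and
\[
(Kf)(t)=\int_{-\infty}^{t}e^{-(t-t_1)}f(t_1)\,dt_1 .
\]
Thus $K$ inverts $1+\partial_t$ on bounded functions. The nonlinear strength
$\gamma(t)$ follows the bias. We take it to be piecewise continuous, periodic with
period $T=2\pi/\omega$, and bounded between two positive constants.

A plane wave of intensity $I$ has $q=q_0(t)=F(I)K\gamma$. We perturb it as
\[
A=\sqrt I\,e^{-iq_0z}\big[1+\delta\RE(ue^{ikx})+i\delta\RE(ve^{ikx})\big],
\]
with $k>0$, and define
\[
\kappa=\frac{k^2}{2},\qquad g(t)=\frac{\gamma(t)I}{(1+I)^2},\qquad Mu=K[gu].
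\]
To first order in $\delta$ we have $u_z=\kappa v$ and $v_z=-\kappa u+2Mu$, so that
\begin{equation}
u_{zz}=(2\kappa M-\kappa^2)u .
\label{lin}
\end{equation}
To the same order, the output visibility
$(I_{\max}-I_{\min})/(I_{\max}+I_{\min})$ is $V=2\delta|u(L,t)|$. As in
Ref.~\cite{Hong}, the band $\Delta=\max_tV-\min_tV$ measures the response to the
drive. We consider amplitude seeds, $u(0,t)=e^{i\Omega t}$ and $v(0,t)=0$. The
stationary seed $\Omega=0$ is the natural one when the pattern is steady before the
drive is switched on.

Let $g_0$ be the time average of $g$. At constant bias, a ripple of frequency $\nu$
grows with the known complex rate~\cite{Shih}
\begin{equation}
h(\nu)=\sqrt{\frac{k^2g_0}{1+i\nu}-\frac{k^4}{4}},\qquad \RE h\ge0 .
\label{h}
\end{equation}
Stationary ripples are unstable for $k^2<4g_0$, with peak gain $g_0$ at $k^2=2g_0$.

To solve the driven problem, we use the accumulated nonlinearity as a clock,
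\[
\sigma(t)=\frac1{g_0}\int_0^tg(t_1)\,dt_1 .
\]
The idea is borrowed from transient Raman scattering, where the accumulated pump
energy plays this role~\cite{Carman}. The function $\sigma$ is increasing, and
$\sigma-t$ is $T$-periodic.

\smallskip
{\bf (I)} {\it For every waveform and depth, the growth rates of Eq.~(\ref{lin}) are
those of Eq.~(\ref{h}). With $\nu_n=\Omega+n\omega$ and $p_n=1+i\nu_n$, the output is
\begin{align}
u(L,t)&=e^{\sigma-t}\sum_{n=-\infty}^{\infty}c_n\cosh[Lh(\nu_n)]\,e^{i\nu_n\sigma},
\label{series}\\
c_n&=\frac{p_0}{p_nT}\int_0^Te^{p_0t-p_n\sigma(t)}\,dt .
\label{cn}
\end{align}
The series converges absolutely and uniformly in $t$.}
\smallskip

To see this, let $y=Mu$, so that $y_t+y=gu$. Since $d\sigma/dt=g/g_0$, the functions
$Y=e^{t-\sigma}y$ and $U=e^{t-\sigma}u$ obey
\[
Y_\sigma+Y=g_0U .
\]
The factors $e^{\pm(t-\sigma)}$ are bounded. Hence a bounded, invertible change of
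variables takes $M$ to $g_0K$, and Eq.~(\ref{lin}) to its undriven form. In
particular, $e^{\sigma-t}e^{i\nu\sigma}$ is an eigenfunction of $M$ with eigenvalue
$g_0/(1+i\nu)$.

In the new variables the seed is $U=e^{i\Omega\sigma}e^{p_0(t-\sigma)}$. Its last
factor is periodic and Lipschitz in $\sigma$, so its Fourier coefficients
$c_n=T^{-1}\int_0^Te^{p_0t-p_n\sigma}d\sigma$ are absolutely summable. Each harmonic
is multiplied by $\cosh[Lh(\nu_n)]$, which is bounded in $n$. This gives
Eq.~(\ref{series}). Finally, $e^{p_0t-p_n\sigma}$ is periodic, so its differential
integrates to zero over a period, which gives Eq.~(\ref{cn}).

The coefficients are explicit for the two waveforms of Ref.~\cite{Hong}. Let
$0<\epsilon<1$. For $g=g_0(1+\epsilon\cos\omega t)$ we have
$\sigma=t+(\epsilon/\omega)\sin\omega t$, and Bessel's integral gives
\begin{equation}
c_n=\frac{p_0}{p_n}\,J_n\!\left(\frac{\epsilon(i-\nu_n)}{\omega}\right).
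\label{bessel}
\end{equation}
For a square wave equal to $g_0(1+\epsilon)$ in the first half period and
$g_0(1-\epsilon)$ in the second, the exponent in Eq.~(\ref{cn}) has slopes
$-in\omega\mp\epsilon p_n$. Integration gives
\begin{equation}
c_n=\frac{2\epsilon p_0}{T}\,
\frac{1-(-1)^ne^{-\epsilon p_nT/2}}{n^2\omega^2+\epsilon^2p_n^2}.
\label{square}
\end{equation}
In both cases {\it no $c_n$ vanishes}. In Eq.~(\ref{bessel}) the argument is not
real, whereas $J_n$ has only real zeros~\cite{Watson}. In Eq.~(\ref{square}) the
exponential has modulus less than one.

The oscillating growth rate in Eq.~(2) of Ref.~\cite{Hong} amounts to replacing the
operator $M$ by the function $e^{-i\Omega t}Me^{i\Omega t}$. This reproduces the
output through order $L^2$. It fails at higher orders, where $M$ acts on the sidebands
that it has already created. By (I), a resonance cannot come from a change in the
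growth rates. It arises when the drive feeds a mode that grows faster than the seed.

We therefore need the fastest mode, which follows from an elementary maximization of
Eq.~(\ref{h}). Put $\nu=\tan(\varphi/2)$, $\xi=\cos\varphi$, and $s=\kappa/g_0-1$.
Then $h^2=\kappa g_0(e^{-i\varphi}-s)$, and
\begin{equation}
2(\RE h)^2=\kappa g_0\left[\sqrt{1+s^2-2s\xi}+\xi-s\right].
\label{gain}
\end{equation}
The $\xi$ derivative of the bracket is $1-s/\sqrt{1+s^2-2s\xi}$. For $-1<\xi<1$, it
is positive if $s\le1/2$, and it has the sign of $1-2s\xi$ if $s>1/2$. So $\RE h$
reaches its maximum $\Gamma$ only at $\nu=\pm\Omega_*$. For $k^2\le3g_0$ we have
$\Omega_*=0$ and $\Gamma=h(0)$. For $k^2>3g_0$ the maximum is at $\xi=1/(2s)$, where
\begin{equation}
\Omega_*=\sqrt{\frac{k^2-3g_0}{k^2-g_0}},\qquad
\Gamma=\frac{g_0k}{2\sqrt{k^2-2g_0}} .
\label{star}
\end{equation}
Note also that $\RE h>0$ for $\nu\ne0$, and that $\RE h\to0$ as $|\nu|\to\infty$.

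\smallskip
{\bf (II)} {\it Fix $k$, $\omega$, $\Omega$, and a sinusoidal or square drive of any
depth $0<\epsilon<1$. For large $L$, the ratio $\max_tV/\delta$ lies between two
positive constant multiples of $e^{\Lambda L}$, where
\[
\Lambda=\max_n\RE h(\Omega+n\omega).
\]
For a stationary seed the same is true of $\Delta/\delta$. The exponent takes its
largest possible value $\Gamma$ exactly when
\begin{equation}
\Omega+n\omega=\pm\Omega_*\quad\text{for some integer }n .
\label{comb}
\end{equation}}

The upper bounds follow from Eq.~(\ref{series}) and $\sum|c_n|<\infty$. For the lower
bounds, write $G_n=\cosh[Lh(\nu_n)]$, so that $|G_n|\ge\sinh[L\RE h(\nu_n)]$. The
numbers $c_nG_n$ are the Fourier coefficients in $\sigma$ of
$e^{t-\sigma-i\Omega\sigma}u$. Each is therefore bounded by a fixed multiple of
$\max_t|u|$. As $c_n\neq0$, choosing the $n$ that attains $\Lambda$ proves the claim
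for $V$.

If $\Omega=0$, then $u$ is real. Let $d=\max_tu-\min_tu$, and let $\bar u$ be any
value of $u$. The Fourier coefficients of $e^{t-\sigma}(u-\bar u)$ are
$c_n(G_n-\bar u)$, and each is bounded by a fixed multiple of $d$. So is $G_n-G_m$,
for any fixed $n$ and $m$. Choose $n$ to attain $\Lambda$ and $m$ to have a smaller
gain. Then $d$ exceeds a positive multiple of $e^{\Lambda L}$ for large $L$. Since
$\Delta\ge\delta d$, this completes the proof of (II).

The condition $\omega=\Omega$ of Ref.~\cite{Hong} is the member $n=-1$ of
Eq.~(\ref{comb}) for $k^2\le3g_0$. It applies to a seed that actually oscillates,
which the drive converts into the faster stationary mode. A stationary seed behaves
differently. For $k^2\le3g_0$ its exponent is independent of $\omega$. For
$k^2>3g_0$ its exponent peaks at
\[
\omega=\Omega_*,\ \Omega_*/2,\ \Omega_*/3,\ \dots,
\]
where it exceeds the undriven value $\RE h(0)$. At $k^2=4g_0$, for example, a
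stationary seed has no exponential gain at constant bias. A drive with
$\omega=1/(\sqrt3\,n)$ gives it the gain $g_0/\sqrt2$.

A real crystal need not be long, so we next obtain the line shape at finite $L$. Take
$\Omega=0$ and $g=g_0(1+\epsilon\cos\omega t)$. The solution of Eq.~(\ref{lin}) is
analytic in $\epsilon$, and we write
\[
u=\cosh[zh(0)]+\epsilon\RE(u_1e^{i\omega t})+O(\epsilon^2).
\]
The first-order term has $u_1=\partial_zu_1=0$ at $z=0$ and obeys
\[
\partial_z^2u_1=h(\omega)^2u_1+\frac{2\kappa g_0}{1+i\omega}\cosh[zh(0)] .
\]
Because $h(0)^2-h(\omega)^2=2\kappa g_0\,i\omega/(1+i\omega)$, its value at the output
is
\begin{equation}
\chi(\omega)=\frac{\cosh[Lh(0)]-\cosh[Lh(\omega)]}{i\omega}.
\label{chi}
\end{equation}
At leading order $\Delta=4\delta\epsilon|\chi|$, or half of this if
$\cosh[Lh(0)]=0$. We define $\chi(0)$ by continuity, and say that there is a
{\it resonance} if $|\chi(\omega)|>|\chi(0)|$ for some $\omega>0$. Let
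$\rho=\kappa g_0L^2$, and let $P_j$ be the $j$th derivative of $\cosh\sqrt\zeta$ at
$\zeta=L^2h(0)^2$.

\smallskip
{\bf (III)} {\it The line shape has the following properties.

(a) If $k^2\le3g_0$, no crystal length gives a resonance. In fact,
$|\chi(\omega)|\le|\chi(0)|/\sqrt{1+\omega^2}$.

(b) If $k^2>3g_0$, every sufficiently long crystal has a resonance, and the position
of the highest peak tends to $\Omega_*$ as $L\to\infty$.

(c) For all $k$ and $L$, every global maximum of $|\chi|$ on $\omega\ge0$ lies at
$\omega<1$. The constant $1$ cannot be lowered.

(d) If $k^2\ge4g_0$, then $|\chi|$ has a single maximum on $\omega\ge0$. There is a
resonance if and only if
\begin{equation}
\rho^2\big(P_2^2-\tfrac43P_1P_3\big)>P_1^2+2\rho P_1P_2 .
\label{crit}
\end{equation}}

For the proof, put $\omega=\tan(\varphi/2)$ with $0\le\varphi<\pi$, and let
$w=a+ib$ be the complex conjugate of $Lh(\omega)$. Then
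\[
w^2=\rho(e^{i\varphi}-s),\qquad 2ab=\rho\sin\varphi ,
\]
and $a,b>0$ for $\varphi>0$. Let $w_0=Lh(0)$, $a_0=\RE w_0$, and $S(y)=\sinh(y)/y$.
The function $f(\varphi)=|\chi|$ can be written as
\begin{align}
f&=\cot\frac\varphi2\,|\cosh w-\cosh w_0|\nonumber\\
&=\rho\cos\frac\varphi2\,
\Big|S\Big(\frac{w+w_0}2\Big)S\Big(\frac{w-w_0}2\Big)\Big| .
\label{f}
\end{align}
From $S(y)=\int_0^1\cosh(yr)\,dr$ we have $|S(y)|\le S(\RE y)$. The product in
Eq.~(\ref{f}) is thus at most $2(\cosh a-\cosh a_0)/(a^2-a_0^2)$. The mean value
theorem, applied to $2\cosh\sqrt\zeta$, now gives
\begin{equation}
f\le\rho\cos\frac\varphi2\;S\big(\max\{a,a_0\}\big).
\label{key}
\end{equation}

If $s\le1/2$, then $w_0=a_0$ and $f(0)=\rho S(a_0)$, while $a\le a_0$ by
Eq.~(\ref{gain}). So Eq.~(\ref{key}) proves (a).

If $s>1/2$, then $|\chi(\Omega_*)|\ge(\sinh\Gamma L-\cosh a_0)/\Omega_*$, which grows
as $e^{\Gamma L}$. Outside any fixed neighborhood of $\Omega_*$, Eq.~(\ref{key})
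bounds $|\chi|$ by $\rho e^{\Gamma_1L}$ with $\Gamma_1<\Gamma$. This proves (b). It
also proves the sharpness in (c), because $\Omega_*\to1$ as $k\to\infty$.

For the bound in (c), note that $f\to0$ as $\varphi\to\pi$. Suppose that $f$ has a
global maximum at some $\varphi\ge\pi/2$. By (a), $s>1/2$. Define
\begin{align*}
W&=\frac{\sinh w}{\cosh w-\cosh w_0}\\
&=\frac12\Big[\coth\frac{w+w_0}2+\coth\frac{w-w_0}2\Big].
\end{align*}
With primes denoting $d/d\varphi$, the condition $(\ln f)'=0$ reads
\[
1=\sin\varphi\,(a'\RE W-b'\IM W).
\]
Equation~(\ref{gain}) gives $a'\le0$ for $\varphi\ge\pi/2$. Moreover,
$|w'|=\rho/(2|w|)$, so $|b'|\sin\varphi\le ab/|w|\le a$. We therefore reach a
contradiction once we show that
\begin{equation}
\RE W\ge0\quad\text{and}\quad a\,|\IM W|<1 .
\label{need}
\end{equation}
We use the identity
\[
\coth\frac{\alpha+i\beta}2=\frac{\sinh\alpha-i\sin\beta}{\cosh\alpha-\cos\beta}.
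\]
For $\alpha>0$ its real part is positive. Its imaginary part is at most
$1/\sinh\alpha$ in modulus, because
$\cos\beta+\sinh\alpha\,|\sin\beta|\le\cosh\alpha$.

If $s\ge1$, then $w_0$ is purely imaginary, and both terms of $W$ have $\alpha=a$.
Equation~(\ref{need}) follows from $a<\sinh a$.

If $1/2<s<1$, then $w_0=a_0>0$, and maximality gives $f\ge f(0)=\rho S(a_0)$. Since
$\cos(\varphi/2)\le1/\sqrt2$, Eq.~(\ref{key}) forces $a>a_0$ and $S(a)\ge\sqrt2$. The
first inequality gives $\RE W>0$. The second gives $a>1.4$, as $S(1.4)<1.37$. Also,
\[
b^2-a^2=\rho(s-\cos\varphi)>\rho/2\ge ab ,
\]
so $b>1.6a$ and $\rho>3.2a^2$. Put $C=\cosh a_0$ and $D=|\cosh w-C|$. Using
$a_0\coth a_0\le1+a_0$, we find
\[
D=f\tan\frac\varphi2\ge\rho S(a_0)\ge\frac{3.2\,a^2C}{1+a}.
\]
Direct calculation gives
\begin{align*}
\IM W&=\sin b\,(\cos b-C\cosh a)/D^2,\\
D^2&=(\cosh a-C)^2\\
&\quad+(1-\cos b)(2C\cosh a-1-\cos b).
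\end{align*}
The second identity implies $\cosh a\le D+C$. As $C\ge1$, the first then yields
$|\IM W|\le C/D+2(C/D)^2$. Therefore
\[
a\,|\IM W|\le\frac{1+a}{3.2a}\Big(1+\frac{1+a}{1.6a^2}\Big).
\]
The right side decreases with $a$ and is below $0.95$ at $a=1.4$. This establishes
Eq.~(\ref{need}), and hence (c).

For (d), write $w_0=i\theta$ with $\theta$ real. By Euler's product for $S$, the
product in Eq.~(\ref{f}) equals
\[
\prod_{j\ge1}\frac{[w^2+(2\pi j+\theta)^2]\,[w^2+(2\pi j-\theta)^2]}{(2\pi j)^4}.
\]
For real $r$, the quantity $|w^2+r|^2$ is affine in $\xi=\cos\varphi$ and positive
for $|\xi|<1$. Together with $\cos^2(\varphi/2)=(1+\xi)/2$, this shows that $\ln f^2$
is strictly concave in $\xi$. So there is a single maximum. To locate it, we expand
$\cosh w$ in powers of $w^2-w_0^2=\rho(e^{i\varphi}-1)$ and obtain
\[
\frac{f^2}{4\rho^2}=P_1^2+\frac{1-\xi}{2}\,B+O\big((1-\xi)^2\big),
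\]
where $B$ is the left side of Eq.~(\ref{crit}) minus the right side. If $P_1\ne0$,
concavity puts the maximum at $\xi<1$ exactly when $B>0$. If $P_1=0$, then $f(0)=0$,
so there is a resonance. In that case $\theta$ is a nonzero multiple of $\pi$, so
$P_2=-\cos\theta/(4\theta^2)\ne0$ and again $B>0$. This proves (d).

Two cases illustrate the criterion. At $k^2=4g_0$ we have
$(P_1,P_2,P_3)=(1/2,1/12,1/120)$ and $\rho=2(g_0L)^2$, so Eq.~(\ref{crit}) becomes
\[
g_0L>\big(15+3\sqrt{30}\big)^{1/2}\approx5.6 .
\]
On the other hand, $P_1$ vanishes at
\[
k^2=2g_0+2\sqrt{g_0^2+(j\pi/L)^2},\qquad j=1,2,\dots
\]
These wavenumbers resonate in a crystal of any length, however short.

We now return to the full Eq.~(\ref{model}), where one might expect a deep drive to
cause period doubling or chaos. Let $x$ be periodic, and let $Q$ be the product of
$[0,L]$ with one transverse period. Let the input $A(0,\cdot,t)$ be bounded and
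continuous in $t$, with values in $L^2$.

\smallskip
{\bf (IV)} {\it For any input strength, length, and drive, Eq.~(\ref{model}) has
exactly one solution defined for all times. It is $T$-periodic if the input is
stationary. If the medium starts from any bounded real $q$ at $t=0$ and evolves by
$q_t+q=\gamma F$, then $q$ approaches this solution in $L^2(Q)$ as
$O(e^{-(1-\eta)t})$, for every $0<\eta<1$. For the weak seeds considered above,
$V=2\delta|u(L,t)|+O(\delta^2)$ uniformly in time.}
\smallskip

The reason is that the index at one plane affects the light only downstream. Choose
$R$ to bound $\gamma$ and the initial $|q|$. Let $X$ be the closed convex set of real
functions in $L^2(Q)$ with $|q|\le R$. For $q\in X$, let $\mathcal U_q(z,z_1)$ be the
unitary propagator of $iA_z+\frac12A_{xx}=qA$. We write $\|\cdot\|_2$ for the $L^2$
norm in $x$. Zygmund's inequality~\cite{Zygmund} states that
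\[
\|e^{iz\partial_x^2/2}\psi\|_{L^4(Q)}\le C_0\|\psi\|_2 .
\]
By Duhamel's formula and Minkowski's inequality, the same bound holds for
$\mathcal U_q(\cdot,z_1)\psi$ with the constant $C_1=C_0(1+RL)$.

Two potentials $q_1,q_2\in X$ with the same input give fields that satisfy
\[
(A_1-A_2)(z)=-i\int_0^z\mathcal U_{q_1}(z,z_1)\,(q_1-q_2)A_2\,dz_1 .
\]
Pair this with a unit vector of $L^2$, and apply H\"older's inequality with exponents
$(4,2,4)$. The result is
\[
\|(A_1-A_2)(z)\|_2^2\le C_2^2\int_0^z\|(q_1-q_2)(z_1)\|_2^2\,dz_1 ,
\]
where $C_2=C_1^2\sup_t\|A(0,\cdot,t)\|_2$.

The function $A\mapsto F(|A|^2)$ has Lipschitz constant at most one. We multiply the
last inequality by $e^{-2\beta z}$ and integrate over $z$, as in Bielecki's
method~\cite{Bielecki}. This shows that the map $N_t:q\mapsto\gamma(t)F(|A|^2)$,
which preserves $X$, has Lipschitz constant at most $RC_2/\sqrt{2\beta}$ in the norm
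$\|e^{-\beta z}q\|_{L^2(Q)}$. We choose $\beta$ to make this constant equal to
$\eta$.

Since $K$ is an average, $q\mapsto K[N_t(q)]$ is then a contraction on continuous
$X$-valued functions of $t$, in the supremum norm. Every solution of
Eq.~(\ref{model}) takes values in $X$, so there is exactly one. For a stationary
input, its translate by $T$ is also a solution, and periodicity follows. The same
contraction solves the initial value problem. The weighted distance $d(t)$ between two
solutions obeys
\[
e^td(t)\le d(0)+\eta\int_0^te^{t_1}d(t_1)\,dt_1 ,
\]
and Gronwall's inequality gives the stated decay.

For the last claim, put $A=\sqrt I e^{-iq_0z}(1+\psi)$, so that
\[
i\psi_z+\tfrac12\psi_{xx}=(1+\psi)K\big[\gamma\{F(I|1+\psi|^2)-F(I)\}\big].
\]
We work with bounded continuous functions of $(z,t)$ whose values lie in the algebra
of absolutely convergent Fourier series in $x$. Free propagation is an isometry of
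this algebra, and the right side is real analytic near $\psi=0$. In Duhamel form, its
linearization is a Volterra operator in $z$ whose $j$th power has norm at most
$(C_3L)^j/j!$. The identity minus this operator is therefore invertible. The implicit
function theorem gives a solution analytic in $\delta$, with first-order term
determined by Eq.~(\ref{lin}) and a remainder $O(\delta^2)$ uniform in $x$, $z$, and
$t$. By uniqueness it is the solution found above, which completes the proof.

Some remarks are needed on the comparison with experiment. First, (I)--(III) also
apply to the linearized photorefractive drift model $E_t+(1+|A|^2)E=J(t)$, with
$q\propto E$ and $J$ independent of $x$~\cite{Zhuang}. A perturbation $E_1$ of the
uniform field $E_0(t)$ obeys $\partial_tE_1+(1+I)E_1=-2IE_0(t)\,\delta u$. This leads
again to Eq.~(\ref{lin}), with $g\propto E_0(t)$ and the relaxation time divided by
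$1+I$.

Second, (II) and (III) concern a single weak spatial harmonic, with $\delta\to0$ taken
before $L\to\infty$. They do not give the line shape of a saturated pattern, and we
have not fitted the data of Ref.~\cite{Hong}. For $k^2>3g_0$ the gain $\Gamma$ is
below $\sqrt3g_0/2$. In a long crystal with a broadband seed, the nonresonant MI peak
will therefore dominate, and the resonant wavenumbers should be selected by an input
grating or an output filter. With a stationary amplitude grating and a weak sinusoidal
drive, (III) then makes two direct predictions. There is no resonance below
$\sqrt{3/2}$ times the wavenumber of peak MI gain, and the strongest response never
occurs at a period shorter than $2\pi\tau$.

In conclusion, a change of clock solves the linear stage of MI under a periodically
driven, relaxing nonlinearity. The drive creates no new growth rates, and resonance
occurs when one of its sidebands reaches a faster mode. This mechanism yields a
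threshold wavenumber, a resonant frequency with its integer fractions, and an upper
bound on the peak frequency for every crystal length. At any amplitude, the response
to a stationary input locks to the drive, so persistent subharmonic or chaotic motion
in time requires physics beyond Eq.~(\ref{model}).

\end{document}
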